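# Radiative decay of oscillating ring ferrodark solitons in a homogeneous spinor superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring ferrodark soliton (FDS) in a ferromagnetic spin-1 Bose-Einstein condensate oscillates without an external drive. The existing theory is conservative and of leading order in the ratio of wall width to ring radius, and it has been solved only at the coupling $g_s=-g_n/2$. We derive the equation of motion at the next order, where the ring interacts with its own sound field. In each cycle the ring radiates an energy that is independent of its size. The squared radius therefore falls linearly in time, and the lifetime is proportional to the initial area. At $g_s=-g_n/2$ we obtain the loss as an explicit Bessel series and show that it is strictly positive at every nonzero quadratic Zeeman energy for which the wall is subsonic. At small Zeeman energy we find the orbit, the period and the loss for every ferromagnetic coupling. The leading radiation vanishes at exactly one coupling. At zero field we obtain a universal correction to the period of the nematic core.

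*Introduction—* A curved soliton is driven by its own tension, and a ring is the simplest setting in which to study this force. A ring dark soliton in a uniform scalar Bose-Einstein condensate (BEC) eventually expands and fades [1,2]. FDSs, which are kinks in the transverse magnetization of a ferromagnetic spin-1 BEC, behave differently because their inertial mass changes sign at a maximum speed [3]. Yu showed that a ring FDS consequently oscillates, and solved its adiabatic equation of motion (EOM) at $g_s=-g_n/2$ [4]. Simulations in that work showed wave emission and decay for small rings. It was left open how fast a ring decays, whether large rings escape the decay, and how the motion depends on the coupling.

In this Letter we answer these questions for cylindrically symmetric motion by carrying the theory one order further. The step is analogous to passing from the Rayleigh-Plesset equation of a bubble to the Keller-Miksis equation [5]. We borrow several ideas. Matched asymptotics has been used for the sound emitted by trapped one-dimensional dark solitons [6]. Mobile impurities [7] and magnetic solitons [8] in one dimension have been described as moving Josephson junctions, and Ref. [7] computes their phonon emission from the depletion and the phase jump. Parity is known to cancel the first curvature correction for relativistic walls [9]. The ring EOM below is a formal matched asymptotic expansion of the Gross-Pitaevskii equations (GPEs). We give no rigorous error bounds and report no simulations.

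*Spin-1 BECs and FDSs—* We set $\hbar=M=1$. As in Ref. [4], we work in the invariant sector $\psi_{+1}=\psi_{-1}\equiv\psi_s/\sqrt2$. For $\psi=(\psi_s,\psi_0)$ the GPEs read $i\partial_t\psi=-\frac12\nabla^2\psi+\partial U/\partial\psi^\dagger$, with

$$U=\frac{g_n}{2}n^2+\frac{g_s}{2}F^2+q|\psi_s|^2-\mu n .\tag{1}$$

Here $n=\psi^\dagger\psi$, $F=2\,\mathrm{Re}(\psi_s^*\psi_0)$ is the transverse magnetization, and $q$ is the quadratic Zeeman energy. We take $-g_n<g_s<0$ and write $g=g_n+g_s$.

A uniform easy-plane state has $F=\pm(n^2-q^2/4g_s^2)^{1/2}$, a common phase $\phi$, and $\mu=gn+q/2$. For the background density $n_b$ we define $\tilde q=-q/(2g_sn_b)$ and the sound speed $c=\sqrt{gn_b}$. Radial solutions, with current $j=\mathrm{Im}(\psi^\dagger\partial_r\psi)$, obey the exact laws

$$\partial_t(rn)+\partial_r(rj)=0,\qquad \partial_tj+\partial_r\Pi+\frac{|\partial_r\psi|^2}{r}=0,\tag{2}$$

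where $\Pi=|\partial_r\psi|^2-\frac14\nabla^2n+\frac12g_nn^2+\frac12g_sF^2$.

A straight FDS $\Psi(\zeta)$ moves with velocity $V$ between the two signs of $F$, in a fluid at rest with density $n$. We label it by its phase jump $\eta=\phi(+\infty)-\phi(-\infty)$. Its excess atom number, tension and canonical momentum per unit length are

$$\nu=\int(|\Psi|^2-n)\,d\zeta,\qquad \sigma=\int|\Psi'|^2d\zeta,\qquad p=\nu V-n\eta .\tag{3}$$

The first integral $\frac12|\Psi'|^2=U-U(\infty)$ shows that $\sigma$ is also the excess energy. Continuity gives $j=V(|\Psi|^2-n)$. Varying the wall gives

$$d\sigma=2V\!\int\mathrm{Im}(d\Psi^\dagger\Psi')\,d\zeta-\nu\,d\mu,\qquad d(\nu V)=2\!\int\mathrm{Im}(d\Psi^\dagger\Psi')\,d\zeta+n\,d\eta,$$

and therefore

$$d\sigma=V\left[d(\nu V)-n\,d\eta\right]-g\nu\,dn .\tag{4}$$

At $g_s=-g_n/2$, in units with $g_n=n_b=1$ (so that $q=\tilde q$), the exact FDSs of Ref. [3] can be written as

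$$\Psi_s=\sqrt{\tfrac{n-q}{2}}\left(s\cos\tfrac\eta2+i\sin\tfrac\eta2\right),\qquad \Psi_0=\sqrt{\tfrac{n+q}{2}}\left(\cos\tfrac\eta2+is\sin\tfrac\eta2\right).\tag{5}$$

Here $s=\tanh\kappa\zeta$ and $2\kappa^2=w\equiv n-q\cos\eta$. These walls have

$$V=-\frac{q\sin\eta}{\sqrt{2w}},\qquad \nu=-\sqrt{2w},\qquad \sigma=\frac{\sqrt2}{3}w^{3/2}.\tag{6}$$

The static type-I and type-II FDSs are $\eta=0$ and $\eta=\pi$. The walls are invariant under

$$\mathcal S:\ (\psi_s,\psi_0)(\zeta)\to(-\psi_s^*,\psi_0^*)(-\zeta).$$

Let $\mathcal L$ be the linearization of $-\frac12\Psi''+iV\Psi'+\partial U/\partial\Psi^\dagger$. We call a smooth family of $\mathcal S$-invariant walls *regular* if it has three properties:

1. It closes when $\eta$ advances by $2\pi$, and $\partial_\eta p<0$.
2. It is subsonic, $|V|<c$.
3. The only bounded $\mathcal S$-even solutions of $\mathcal L\chi=-i\,\delta V\,\Psi'$ are multiples of $\partial_\eta\Psi$.

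The EOM below holds for any regular family. The Supplemental Material establishes regularity at $g_s=-g_n/2$ for $0<\tilde q<\sqrt3/2$, and at every ferromagnetic coupling for sufficiently small $q$.

*Ring FDSs—* Consider a ring of radius $R(t)$, and let $\epsilon\ll1$ be the ratio of the wall width to $R$. Lengths away from the wall and all time scales are $O(1/\epsilon)$.

Away from the wall, $\rho=n-n_b$ and $v=\partial_r\phi$ are $O(\epsilon)$, and the gapped spin mode follows the density. Up to $O(\epsilon^3)$,

$$j=nv,\qquad \Pi=nv^2+\tfrac12gn^2+\text{const},\qquad \partial_t\phi=-g\rho-\tfrac12v^2 .$$

The leading outer fields therefore obey linear acoustics:

$$\partial_t\rho+n_b\nabla\cdot\mathbf v=0,\qquad \partial_t\mathbf v+g\nabla\rho=0 .\tag{7}$$

These waves also carry magnetization, $|\delta F|=|\rho|/\sqrt{1-\tilde q^2}$.

For an outer field $X$ extrapolated to $r=R$, let $[\![X]\!]$ be its outside value minus its inside value, and let $\bar X$ be the mean of the two. In particular $\eta=[\![\phi]\!]$. Atom conservation and the time derivative of $\eta$ give, to leading order,

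$$n_b[\![v]\!]-V[\![\rho]\!]=-\frac1R\frac{d(R\nu)}{dt},\qquad g[\![\rho]\!]-V[\![v]\!]=-\dot\eta .\tag{8}$$

Two characteristics leave a subsonic wall, so these two conditions determine the emitted sound.

Near the wall, put $\zeta=r-R$ and $\psi=e^{i\theta(t)}[\Psi(\zeta;\eta,n_b)+\chi+O(\epsilon^2)]$. At order $\epsilon$ the GPEs give

$$\mathcal L\chi=\left(i\dot\eta\,\partial_\eta\Psi+\frac{\Psi'}{2R}\right)-\left(\dot\theta\,\Psi+i(\dot R-V)\Psi'\right).\tag{9}$$

The operator $\mathcal L$ commutes with $\mathcal S$. The first bracket is $\mathcal S$-odd and the second is $\mathcal S$-even, so the two parts of $\chi$ can be treated separately.

The odd part adds odd functions of $\zeta$ to $n$, $j$ and $|\psi'|^2$, and an even function to the phase. It thus changes neither $\bar\rho$, $\bar v$ and $\eta$ nor the excess integrals across the wall. Its solvability conditions are the leading-order atom and momentum balances, which we impose through Eq. (2).

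From the even part, subtract the change of $\Psi$ produced by raising the density by $\bar\rho$ and boosting the fluid to the velocity $\bar v$. The remainder is bounded and has no $\dot\theta$ term. By regularity it is a multiple of $\partial_\eta\Psi$, which we absorb into $\eta$.

Hence, through order $\epsilon$, a ring element has the velocity and excess integrals of a straight FDS in a fluid of density $\bar n=n_b+\bar\rho$ moving at $\bar v$. The excesses of $j$ and $|\partial_r\psi|^2$ are $\nu(V+\bar v)$ and $\sigma+2\bar v\nu V$. From now on $V$, $\nu$ and $\sigma$ are evaluated at $(\eta,\bar n)$.

*EOM of the ring radius—* We subtract the outer solution from the momentum law in Eq. (2) and integrate across the wall. The first moment of $|\Psi'|^2$ vanishes by symmetry, so

$$\frac{d}{dt}\left[\nu(V+\bar v)\right]+[\![\Pi-\dot Rj]\!]+\frac{\sigma+2\bar v\nu V}{R}=O(\epsilon^3).$$

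The Bernoulli relation gives $\dot\eta=-g[\![n]\!]-(\bar v-\dot R)[\![v]\!]$. Using $[\![XY]\!]=\bar X[\![Y]\!]+\bar Y[\![X]\!]$, we then find

$$[\![\Pi-\dot Rj]\!]=-\bar n\dot\eta+\bar v\,[\![n(v-\dot R)]\!]+O(\epsilon^3).$$

By Eq. (8), the last jump equals $-\dot\nu-\nu V/R$. Combining these relations gives the next-order EOM:

$$\boxed{\begin{aligned}\dot R&=V+\bar v+O(\epsilon^2),\\ \frac{d(\nu V)}{dt}-\bar n\dot\eta&=-\frac{\sigma}{R}-\nu\left(\frac{d\bar v}{dt}+\frac{V\bar v}{R}\right)+O(\epsilon^3).\end{aligned}}\tag{10}$$

Equations (7), (8) and (10) form a closed system. Over one period the adiabatic EOM leaves an error in $R$ of the order of the wall width. Equation (10) reduces this error by a factor $\epsilon$. At $g_s=-g_n/2$ its second line is

$$\dot\eta=\frac{\sqrt{2w}}{3R}-\sqrt{\frac2w}\left(\frac{d\bar v}{dt}+\frac{V\bar v}{R}\right),\qquad w=1+\bar\rho-q\cos\eta .$$

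*Oscillations of the ring radius—* Dropping $\bar\rho$ and $\bar v$ leaves $\dot R=d\sigma/dp$ and $R\dot p=-\sigma$. The energy $E=2\pi R\sigma$ is then conserved, while $\eta$ winds monotonically. The ring is a Josephson junction biased by its own Laplace pressure $\sigma/R$. Its period is

$$T=\lambda E,\qquad \lambda=\frac1{2\pi}\oint\frac{|dp|}{\sigma^2}.\tag{11}$$

We write $\Omega=2\pi/T$ and denote the maximum radius by $R_0$.

At $g_s=-g_n/2$, define an angle $f$ by $y\equiv1+q\cos f=(1-q^2)/w$. Then $d\eta=\sqrt{1-q^2}\,df/y$, and the orbit takes the form of Kepler's equation:

$$R=R_*y^{3/2},\qquad \Omega t=f+q\sin f,\qquad \Omega=\frac{\sqrt2}{3R_*},\tag{12}$$

with $R_*=R_0(1+q)^{-3/2}$. This is the solution of Ref. [4] in parametric form.

*Nematic core at zero field—* At $q=0$ the straight wall is static for every $\eta$, with a tension $\sigma_0\propto n^{3/2}$. The ring then has a steady state in which the nematic tensor at the core turns with $\eta$. Equation (8) gives $v=0$, with $\rho=0$ outside and $\rho=\dot\eta/g$ inside. Equation (10) reduces to $\bar n\dot\eta=\sigma_0(\bar n)/R$, where $\bar n=n_b+\dot\eta/2g$. Therefore

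$$T=\frac{2\pi n_bR}{\sigma_0(n_b)}-\frac{\pi}{2c^2}+O(\epsilon).\tag{13}$$

The correction depends only on the sound speed. At $g_s=-g_n/2$ it shortens the period of Ref. [4] by $\pi\hbar/(g_nn_b)$.

*Radiation and lifetime—* Equations (4) and (10) imply

$$\frac{d}{dt}\left[R(\sigma+\nu V\bar v+g\nu\bar\rho)\right]=n_bR\bar v\dot\eta+g\bar\rho\frac{d(R\nu)}{dt}+O(\epsilon^2).$$

The sound has energy density $e=\frac12(g\rho^2+n_bv^2)$ and flux $c^2\rho v$. By Eq. (8),

$$R\,[\![c^2\rho v-Ve]\!]=-n_bR\bar v\dot\eta-g\bar\rho\frac{d(R\nu)}{dt}.$$

The two exchange terms cancel, which is an independent check on Eq. (10). For any circle $r=L$ enclosing the motion,

$$\frac{d}{dt}\left[2\pi R(\sigma+\nu V\bar v+g\nu\bar\rho)+\int_{r<L}e\,d^2r\right]=-2\pi Lc^2\rho v\big|_{r=L}+O(\epsilon^2).\tag{14}$$

The bracket differs from $E$ by terms of order one. Once the start-up transient has left, these terms repeat after each cycle up to $O(\epsilon)$. Thus $E$ changes by $-W+O(\epsilon)$ per cycle, where $W$ is the energy radiated by the leading-order orbit.

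To find $W$, we combine Eqs. (7) and (8) into

$$(\partial_t^2-c^2\nabla^2)\rho=-\partial_t\!\left[\frac{1}{R}\frac{d(R\nu)}{dt}\,\delta(r-R)\right]+n_b\nabla\cdot\left[\dot\eta\,\delta(r-R)\,\hat{\mathbf r}\right].$$

The harmonic $e^{-im\Omega t}$ has wave number $k=m\Omega/c$. The integral of its source against $J_0(kr)$ over the plane is $S_m=2\pi\Omega kA_m$, where

$$A_m=\frac1{2\pi}\oint e^{im\Omega t}\left[n_bR\,J_1(kR)\,d\eta+ic\,J_0(kR)\,d(R\nu)\right].\tag{15}$$

The outgoing wave is $(i/4c^2)S_mH_0^{(1)}(kr)e^{-im\Omega t}+\text{c.c.}$ It carries the mean power $|S_m|^2/(2n_bck)$. Summing over harmonics and multiplying by $T$ gives

$$W=\frac{4\pi^3\Omega^2}{n_bc^2}\sum_{m\ge1}m|A_m|^2 .\tag{16}$$

Since $\Omega\propto1/R_0$ and $A_m\propto R_0$, *the loss per cycle does not depend on the size of the ring*. With $T=\lambda E$, the averaged equation $dE/dt=-W/T$ integrates to

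$$\boxed{R_0^2(t)=R_0^2(0)-Dt,\qquad D=\frac{W}{2\pi^2\lambda\sigma_{\min}^2}.}\tag{17}$$

Here $\sigma_{\min}$ is the tension at the maximum radius. This law holds until the ring shrinks to a few wall widths. To leading order the lifetime is $R_0^2(0)/D$ and the ring performs $E(0)/W$ cycles. Each cycle is shorter than the preceding one by the fixed time $\lambda W$.

*The solvable coupling—* Insert Eq. (12) into Eq. (15). With $\tau=f+q\sin f$ and $kR=\frac{2m}{3}y^{3/2}$,

$$A_m=\frac{R_*\sqrt{1-q^2}}{2\pi}\oint e^{im\tau}\left[y^{1/2}J_1\,df-iJ_0\,dy\right].$$

The Bessel identity $(xJ_1)'=xJ_0$ gives $J_0\,dy=d(y^{3/2}J_1)/(my^2)$. Integrating by parts, and using $d\tau=y\,df$, we obtain

$$-i\oint e^{im\tau}J_0\,dy=-\oint e^{im\tau}y^{1/2}J_1\,df-\frac{2i}{m}\oint e^{im\tau}y^{-3/2}J_1\,dy .$$

The first term cancels the other contribution to $A_m$. What remains is $A_m=-R_*q\sqrt{1-q^2}\,b_m/m$, where

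$$b_m=\frac2\pi\int_0^\pi\frac{J_1\!\left(\frac{2m}{3}y^{3/2}\right)}{y^{3/2}}\,\sin f\,\sin[m(f+\tilde q\sin f)]\,df .\tag{18}$$

With units restored,

$$\boxed{W=\frac{16\pi^3}{9}\frac{\hbar^2n_b}{M}\,\tilde q^2(1-\tilde q^2)\sum_{m\ge1}\frac{b_m^2}{m},\qquad D=\frac{W}{2\pi^2\hbar n_b}\left(\frac{1+\tilde q}{1-\tilde q}\right)^{3/2}.}\tag{19}$$

The series converges because $J_1(x)=O(x^{-1/2})$.

The loss is strictly positive. For $m=1$, the argument of $J_1$ is less than $\frac23\,2^{3/2}<1.89$, below the first zero at $3.83$. Moreover, $f+\tilde q\sin f$ lies in $(0,\pi)$ whenever $f$ does. The integrand of $b_1$ is therefore positive. *For $0<\tilde q<\sqrt3/2$ the ring decays, however large it is.*

Expanding Eq. (18) in $\tilde q$ gives

$$b_1=J_1(\tfrac23)+\tilde q^2\left[\tfrac14J_2(\tfrac23)-\tfrac12J_1(\tfrac23)\right]+\dots,\qquad b_2=-\tilde q\left[J_1(\tfrac43)+J_2(\tfrac43)\right]+\dots$$

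Hence

$$W\simeq5.475\,\frac{\hbar^2n_b}{M}\,\tilde q^2\left[1+0.696\,\tilde q^2+O(\tilde q^4)\right].$$

At $\tilde q=0.3$, these two terms predict that $R_0$ drops by about $0.30\,\xi_n$ per cycle, where $\xi_n=\hbar/\sqrt{Mg_nn_b}$. A ring with $R_0=25\xi_n$, as in Ref. [4], then has a radiative lifetime of about 80 cycles.

*Arbitrary coupling—* In the variables $a,b=(\psi_0\pm\psi_s)/\sqrt2$, Eq. (1) describes an immiscible, coherently coupled mixture (see also Ref. [10]):

$$U=\frac g2(|a|^4+|b|^4)+(g_n-g_s)|a|^2|b|^2-q\,\mathrm{Re}(a^*b)-gn_b(|a|^2+|b|^2).$$

At $q=0$ the wall is $(a_0e^{i\eta/2},b_0e^{-i\eta/2})$, with real profiles and tension $\sigma_0$. Define

$$z=\frac{\sigma_0}{n_bc},\qquad \beta=\frac{q}{\sigma_0}\int a_0b_0\,d\zeta .$$

To first order in $q$ the tension is $\sigma=\sigma_0(1-\beta\cos\eta)$. Scaling gives $\sigma_0\propto n^{3/2}$ and $\int a_0b_0\,d\zeta\propto n^{1/2}$. Equation (4) then yields

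$$\nu=-\frac{\sigma_0}{2c^2}(3-\beta\cos\eta),\qquad V=-\frac{\beta\sigma_0}{n_b}\sin\eta .$$

With $R_*=E/(2\pi\sigma_0)$, the orbit to first order is

$$R=R_*(1+\beta\cos\eta),\qquad \Omega t=\eta+\frac\beta2(4-3z^2)\sin\eta,\qquad \Omega=\frac{\sigma_0}{n_bR_*}.\tag{20}$$

For $m=1$ the bracket in Eq. (15) becomes $n_bR_*[J_1(z)+\beta zJ_0(z)e^{i\eta}]\,d\eta$. The $J_0$ term averages to zero, leaving $A_1=-\frac14n_bR_*\beta(4-3z^2)J_1(z)$. The higher harmonics are $O(\beta^2)$. Thus

$$\boxed{W=\frac{\pi^3}{4}\frac{\hbar^2n_b}{M}\,\beta^2z^2(4-3z^2)^2J_1^2(z)+O(q^3),\qquad D\simeq\frac{W}{2\pi^2\hbar n_b}.}\tag{21}$$

At $g_s=-g_n/2$ one has $z=2/3$ and $\beta=3\tilde q/2$, and Eq. (21) agrees with Eq. (19).

For $|g_s|\ll g_n$, as in $^{87}$Rb, the density across the wall is nearly constant. Writing $(a_0,b_0)=\sqrt{n_b}(\sin\vartheta,\cos\vartheta)$ gives $\vartheta'=\sqrt{|g_s|n_b}\,\sin2\vartheta$. It follows that $z\simeq\sqrt{|g_s|/g_n}$ and $\beta\simeq\pi\tilde q/2$, so

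$$D\simeq\frac{\pi^3}{8}\frac{\hbar}{M}\,\tilde q^2\left(\frac{g_s}{g_n}\right)^2 .$$

At fixed $g$, the tension $\sigma_0$ increases strictly with the cross coupling $g_n-g_s$. The parameter $z$ runs continuously from $0$ to its strong-segregation value $4/3$ [11]. There is therefore exactly one coupling, lying in $-1<g_s/g_n<-1/2$, at which $z=2/\sqrt3$. At this coupling the phase jump advances uniformly to first order in $q$, and the $q^2$ radiation vanishes.

*Range of validity—* Equation (17) assumes that the sound escapes and that the ring stays circular. The second assumption is a real restriction, because straight type-II FDSs have snake and spin-twist instabilities [12].

The shape instability can be quantified. Tangential derivatives enter Eq. (9) only at $O(\epsilon^2)$. A smooth wall of curvature $\mathcal K$ therefore moves along its normal at $V(p)$, with $\dot p=-\sigma\mathcal K$, as in the contour dynamics of dark solitons [13]. A perturbation proportional to $\cos l\varphi$ obeys

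$$\delta\dot R=\sigma_{pp}\,\delta p,\qquad \delta\dot p=-\frac{\sigma_p}{R}\,\delta p-(l^2-1)\frac{\sigma}{R^2}\,\delta R .$$

With $p$ as the independent variable, $h=\delta p/\sigma$ satisfies the Hill equation

$$h_{pp}+(l^2-1)\frac{\sigma_{pp}}{\sigma}\,h=0 .$$

For small $\beta$ this is Mathieu's equation, whose first instability begins at $(l^2-1)\beta\simeq0.454$. The decay law applies only until such modes have grown from their initial seeds. We have not treated perturbations with $\psi_{+1}\ne\psi_{-1}$, or supersonic walls.

*Conclusion—* We have extended the ring FDS equation of motion by one order in the wall width and, at small Zeeman energy, solved the motion for every ferromagnetic coupling. The oscillation found in Ref. [4] is long-lived but radiates a fixed energy in each cycle, given by Eqs. (19) and (21). The resulting linear fall of $R_0^2$ and the steady shortening of the period contain no adjustable parameters. Both can be tested in radial simulations with absorbing boundaries.

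# Supplemental Material

Here we verify the regularity of the two families of straight walls used in the main text.

## Regularity at the solvable coupling

Set $g_n=n_b=1$ and $g_s=-1/2$. Equation (6) gives $\partial_\eta p=-w<0$ and $\max V^2=1-\sqrt{1-q^2}$. Since $c^2=1/2$, the family is subsonic for $q<\sqrt3/2$. It remains to prove property 3.

Write $(\psi_s,-i\psi_0)=\mathbf A+i\mathbf B$, with real two-vectors $\mathbf A$ and $\mathbf B$. Up to a constant,

$$U=\tfrac12\left\|\tfrac12\mathrm{diag}(1-q,1+q)-\mathbf A\mathbf A^T-\mathbf B\mathbf B^T\right\|^2,$$

where the norm is the Frobenius norm. In a suitable orthonormal basis, Eq. (5) reads $\mathbf A=(\kappa s,0)$ and $\mathbf B=(V,\Gamma)$, with

$$\Gamma^2=\frac{1-q^2}{2w},\qquad \kappa^2+V^2+\Gamma^2=1 .$$

Traveling walls are critical points of $\int\left(\frac12|\mathbf A'|^2+\frac12|\mathbf B'|^2+U+2V\,\mathbf B\cdot\mathbf A'\right)d\zeta$.

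Let $(a_1,a_2)$ and $(b_1,b_2)$ now denote the perturbations of $\mathbf A$ and $\mathbf B$, and put

$$S=1-s^2,\qquad G=a_1'+2\kappa sa_1+2Vb_1,\qquad Y=\kappa sa_2+Vb_2+\Gamma b_1 .$$

After one integration by parts, the quadratic part of the functional is

$$Q=\int\Big\{\tfrac12G^2+Y^2+\tfrac12b_1'^2-\kappa^2Sb_1^2+\tfrac12(a_2'+2Vb_2)^2+\tfrac12b_2'^2+2(\Gamma^2-V^2)b_2^2\Big\}\,d\zeta .$$

A change of velocity adds the term $2\kappa^2\delta V\int Sb_1\,d\zeta$.

The equation for $a_1$ is $G'=2\kappa sG$, so boundedness forces $G=0$. With $Z=Y+a_2'$, the other equations are

$$b_1''=-2\kappa^2S(b_1-\delta V)+2\Gamma Y,\qquad a_2''=-2Vb_2'+2\kappa sY,\qquad b_2''=4\Gamma^2b_2+2VZ .$$

They have the first integral

$$C=\kappa sb_1'-\kappa^2S(b_1-\delta V)-\Gamma(a_2'+2Vb_2).$$

Differentiating $Z$ twice and using the three equations gives

$$Z''=2(\kappa^2+\Gamma^2-V^2)Z+2\Gamma C=(2-4V^2)Z+2\Gamma C .$$

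For $V^2<1/2$, a bounded $Z$ must be constant, and then so must $b_2$. Because $a_2$ is bounded, $a_2'+Y=Z$ gives $Y\to Z$ and $a_2'\to0$ at infinity, the limiting equations having only constant bounded solutions. The equation for $a_2$ then requires $Z=0$, and hence $b_2=0$.

It follows that $Y=-a_2'$ and $a_2''=-2\kappa sa_2'$. The bounded solutions are

$$a_2=c_1+c_2s,\qquad b_1=-\frac{\kappa}{\Gamma}(c_2+c_1s).$$

The equation for $b_1$ fixes $\delta V$, and $G=0$ fixes $a_1$ up to a multiple of $S$. The solution space is therefore three-dimensional, and is spanned by $\Psi'$, $i\Psi$ and $\partial_\eta\Psi$. Only the last of these is $\mathcal S$-even, which proves property 3.

## Regularity at small Zeeman energy

We use the following result of Ref. [14]. At $q=0$, the immiscible mixture has an energy-minimizing wall with $a_0(\zeta)=b_0(-\zeta)>0$, which approaches its limits exponentially. Its Hessian for real perturbations has a simple zero eigenvalue, with eigenfunction $(a_0',b_0')$, separated from the rest of the spectrum.

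Describe a traveling wall by its density $n>0$ and its unit pseudospin $\mathbf m$, with $m_z=F/n$. The relation $j=V(n-n_b)$ eliminates the overall phase. The remaining equations are the Euler-Lagrange equations of

$$\int\left[\frac{n'^2}{8n}+\frac{n\,|\mathbf m'|^2}{8}+U-U(\infty)-\frac{V^2(n-n_b)^2}{2n}\right]d\zeta,$$

supplemented by the Berry force $\frac12Vn_b\,\mathbf m\times\mathbf m'$, whose sign depends on the orientation chosen for $\mathbf m$. The limiting states depend smoothly on $q$. After subtracting a smooth reference profile, these equations define a smooth map from $H^2$ to $L^2$.

At $q=V=0$ there is a circle of solutions, labeled by the azimuth $\varphi_0$ of $\mathbf m$. The Hessian is gapped at infinity and splits into two blocks:

- The amplitude block is the operator of Ref. [14]. Its translation mode is removed by restricting to $\mathcal S$-invariant profiles.
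- The azimuthal block is $\frac18\int n(1-m_z^2)\,\delta\varphi'^2\,d\zeta$. Its kernel is spanned by the rotation $\hat{\mathbf z}\times\mathbf m$.

The derivative of the equations with respect to $V$ is the Berry force. Its projection on the rotation mode is proportional to

$$\int(\mathbf m\times\mathbf m')\cdot(\hat{\mathbf z}\times\mathbf m)\,d\zeta=-\int m_z'\,d\zeta=-2\ne0 .$$

Take as unknowns $V$ and the part of the profile orthogonal to the rotation mode. The linearized problem is then invertible, uniformly in $\varphi_0$. For small $q$, the implicit function theorem gives a unique nearby wall for each $\varphi_0$, smooth in $q$ and periodic in $\varphi_0$.

This family has $V=O(q)$ and, with a suitable orientation, $\eta=\varphi_0+O(q)$. It is therefore closed and subsonic, with $\partial_\eta p=-n_b+O(q)$. Invertibility persists for small $q$, so the only even solution of the linearized problem is the tangent to the family. All three regularity properties follow.
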